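\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ext}{\mathrm{ext}}

\begin{document}
\title{\bf A Short Proof of the Sparse Representer Theorem in Reproducing Kernel Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sparse representer theorem of Wang, Xu and Yan concerns minimum norm interpolation (MNI) in a reproducing kernel Banach space (RKBS). It writes every extreme point of the solution set as a combination of kernel sections, whose number is at most the rank of a data-dependent matrix. We give a short, self-contained proof. We first select, among the decompositions of the solution, one that maximizes a quadratic function of the measurements. We then check that its terms are extreme points with linearly independent measurements. The only theorem of functional analysis that we need is the Banach--Alaoglu theorem. The argument also shows that one of the two original assumptions can be omitted. We further deduce the corresponding theorem for the regularization problem.
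\end{abstract}

\section{Introduction}

The goal of this paper is to give a simple proof that certain RKBSs produce sparse learning solutions. These spaces were introduced in \cite{ZXZ}, and their ability to promote sparsity was studied by Wang, Xu and Yan \cite{WXY}. The main result there, Theorem 10, states that under two assumptions (A1) and (A2), each extreme solution of the MNI problem with $n$ data is a linear combination of at most $\mathrm{rank}(\mathbf{L}_{\hat\nu})\leq n$ kernel sections. The matrix $\mathbf{L}_{\hat\nu}$ and the admissible sections are determined by a dual element $\hat\nu$, which depends on the data.

The proof in \cite{WXY} has several stages. The solution set is first described by means of the representer theorem of \cite{WX}. Dubins' theorem \cite{Dubins} on sections of convex sets then yields $n+1$ terms, and a further argument removes one of them. This gives an explicit representer theorem (Proposition 7 of \cite{WXY}). To reach the rank bound, the problem is transferred to a finite dimensional $\ell_1$ problem, the solutions and extreme points of the two problems are compared, and the explicit representer theorem is applied a second time.

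Representations by at most $n$ extreme points of the unit ball were obtained earlier, and they offer other starting points. Boyer et al.\ \cite{Boyer} and Duval \cite{Duval} bound the dimension of the face containing a solution, following Dubins and Klee \cite{Klee}, and then apply the Minkowski--Carath\'eodory theorem in Klee's form. Unser and Aziznejad \cite{UA} shorten this route by starting from Dubins' theorem. Bredies and Carioni \cite{BC} obtain one sparse minimizer from convex duality and the theorems of Krein--Milman and Carath\'eodory.

Our route needs none of these results. We write an extreme solution as $\sum_j\gamma_ju_j$, with $n+1$ nonnegative weights $\gamma_j$ and with $u_j$ in the subdifferential of the pre-dual norm at $\hat\nu$. We then maximize $\sum_j\gamma_j\|\Lop(u_j)\|_2^2$, where $\Lop$ is the measurement operator. If the vectors $\Lop(u_j)$ were dependent, we could remove a term without changing this quantity. If some $u_j$ were not extreme, we could increase the quantity by splitting $u_j$. These two observations give the representation and the rank bound together, with no analysis of faces and no auxiliary $\ell_1$ problem.

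Both observations have classical sources. The removal of a term is Carath\'eodory's elimination step, familiar from linear programming. Perturbations of this kind appear for measures in \cite{FJ,Winkler} and also in Appendix A of \cite{WXY}. Maximizing a strictly convex function over the representations of a point is the idea behind the proofs of Choquet's theorem by Herv\'e and Bonsall; see \cite[Section 3]{Phelps}. Our contribution is to use the function $\|\Lop(\cdot)\|_2^2$ in this role. It fails to be strictly convex only along the null space of $\Lop$, and those directions are excluded by the extremality of the solution.

The paper has five sections. Section 2 fixes the setting. Section 3 contains the complete proof for the MNI problem. Section 4 derives the theorem for the regularization problem, and Section 5 concludes. Results of \cite{WXY} are numbered as in its arXiv version.

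\section{Learning in RKBSs}

In this section, we describe the MNI problem and the assumptions of \cite{WXY}. Let $\N_n:=\{1,\ldots,n\}$. Throughout, $\B$ is a real Banach space with a pre-dual space $\B_*$, and $\langle\nu,f\rangle$ denotes the pairing of $\nu\in\B_*$ with $f\in\B$. Given linearly independent $\nu_j\in\B_*$, $j\in\N_n$, and $\y\in\R^n$, we set
$$
\mathcal{V}:=\mathrm{span}\{\nu_j:j\in\N_n\},\qquad
\Lop(f):=[\langle\nu_j,f\rangle:j\in\N_n],
$$
and $\mathcal{M}_\y:=\{f\in\B:\Lop(f)=\y\}$. The operator $\Lop$ is weakly$^*$ continuous. We denote by $\mathrm{S}(\y)$ the solution set of the MNI problem
$$
\inf\{\|f\|_\B:f\in\mathcal{M}_\y\}.
$$

We next recall two notions from convex analysis. A point $f$ of a convex set $A$ is extreme, written $f\in\ext(A)$, if $f+h\in A$ and $f-h\in A$ force $h=0$. For nonzero $\nu\in\B_*$, the subdifferential of the pre-dual norm is the convex set
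$$
\partial\|\cdot\|_{\B_*}(\nu)=\{u\in\B:\|u\|_\B\leq1,\ \langle\nu,u\rangle=\|\nu\|_{\B_*}\}.
$$
Its elements have norm one. The Banach--Alaoglu theorem \cite{Megginson} states that the closed unit ball of $\B$ is weakly$^*$ compact. The subdifferential is a weakly$^*$ closed subset of this ball, so it is weakly$^*$ compact as well. As in \cite{WXY}, the data $\y\neq\mathbf{0}$ enter through an element $\hat\nu\in\mathcal{V}$ such that
\begin{equation}\label{dual}
\big(\|\hat\nu\|_{\B_*}\,\partial\|\cdot\|_{\B_*}(\hat\nu)\big)\cap\mathcal{M}_\y\neq\emptyset.
\end{equation}
Since $0\notin\mathcal{M}_\y$, such an element is nonzero.

We now turn to kernels. In \cite{WXY}, $\B$ is an RKBS on a set $X$, with an adjoint RKBS on a set $X'$ and a reproducing kernel $K:X\times X'\to\R$. Of this structure we use only that $K(\cdot,x')\in\B$ for all $x'\in X'$. The two assumptions are the following.

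\medskip
(A1) Each nonzero $\nu\in\mathcal{V}$ admits a finite set $X'_\nu\subset X'$ with
$$
\ext\big(\partial\|\cdot\|_{\B_*}(\nu)\big)\subset\{\pm K(\cdot,x'):x'\in X'_\nu\}.
$$

(A2) For some $C>0$, the identity $\|\sum_j\alpha_jK(\cdot,x_j')\|_\B=C\sum_j|\alpha_j|$ holds for all finite families of distinct points $x_j'\in X'$ and real numbers $\alpha_j$.

\medskip
\noindent Under (A1), $\mathbf{L}_{\nu}$ denotes the matrix with columns $\Lop(K(\cdot,x'))$, $x'\in X'_{\nu}$.

\section{Sparse Representer Theorem for MNI}

In this section, we first identify the solution set, then decompose its extreme points, and finally read off the kernel representation. We fix $\y\in\R^n\setminus\{\mathbf{0}\}$ and $\hat\nu\in\mathcal{V}$ satisfying \eqref{dual}, and we put
$$
r:=\|\hat\nu\|_{\B_*},\qquad F:=\partial\|\cdot\|_{\B_*}(\hat\nu),\qquad \Gamma:=\{tu:t\geq0,\ u\in F\}.
$$
Because $F$ is convex, $\Gamma$ contains every combination of elements of $F$ with nonnegative coefficients.

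We begin with the usual dual certificate argument.

\begin{lemma}\label{lem:solutions}
We have $\mathrm{S}(\y)=\Gamma\cap\mathcal{M}_\y$, and every solution has norm $r$.
\end{lemma}

\begin{proof}
As $\hat\nu\in\mathcal{V}$, it is constant on $\mathcal{M}_\y$, and by \eqref{dual} the constant is $r^2$. Thus every $f\in\mathcal{M}_\y$ satisfies $r^2=\langle\hat\nu,f\rangle\leq r\|f\|_\B$, with equality exactly when $f\in\Gamma$. By \eqref{dual}, equality is attained.
\end{proof}

The next proposition carries the whole argument. It makes no use of a kernel.

\begin{proposition}\label{prop:explicit}
For any $\hat f\in\ext(\mathrm{S}(\y))$, there exist a positive integer $M$, numbers $\gamma_j>0$ and points $u_j\in\ext(F)$, $j\in\N_M$, such that
$$
\hat f=\sum_{j\in\N_M}\gamma_ju_j,\qquad \sum_{j\in\N_M}\gamma_j=r,
$$
and the vectors $\Lop(u_j)$, $j\in\N_M$, are linearly independent.
\end{proposition}

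\begin{proof}
By Lemma \ref{lem:solutions} and the extremality of $\hat f$,
\begin{equation}\label{rigid}
\hat f\pm h\in\Gamma\quad\text{and}\quad\Lop(h)=\mathbf{0}\qquad\Longrightarrow\qquad h=0.
\end{equation}

We first select the representation. Call $(\gamma_j,u_j)_{j\in\N_{n+1}}$ a \emph{decomposition} if $\gamma_j\geq0$, $u_j\in F$ and $\hat f=\sum_j\gamma_ju_j$. Decompositions exist because $\hat f\in rF$, and applying $\hat\nu$ shows that each has $\sum_j\gamma_j=r$. With the weak$^*$ topology on $F$, they form a closed subset of the compact space $[0,r]^{n+1}\times F^{n+1}$. Hence the continuous function
$$
E:=\sum_{j\in\N_{n+1}}\gamma_j\|\Lop(u_j)\|_2^2
$$
attains its maximum over them. Choose a maximizer with the fewest positive weights, and label these weights $\gamma_1,\ldots,\gamma_M$.

We next show that $\Lop(u_j)$, $j\in\N_M$, are linearly independent. Suppose that $\sum_{j\in\N_M}a_j\Lop(u_j)=\mathbf{0}$ with the $a_j$ not all zero, and set $h:=\sum_{j\in\N_M}a_ju_j$. The real numbers $t$ for which all $\gamma_j+ta_j$, $j\in\N_M$, are nonnegative form a closed interval $I\neq\R$ with $0$ in its interior. For $t\in I$ we have $\hat f+th\in\Gamma$, so \eqref{rigid} gives $h=0$. Therefore the weights $\gamma_j+ta_j$ give a decomposition for every $t\in I$. Along this family $E$ is affine in $t$ and maximal at $t=0$, hence constant. An endpoint of $I$ then gives a maximizer with fewer positive weights, a contradiction. In particular, $M\leq n$.

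It remains to show that $u_j\in\ext(F)$ for $j\in\N_M$. Suppose that $u_j\pm h\in F$. Since $\gamma_{n+1}=0$, there is room to replace the term $\gamma_ju_j$ by the two terms
$$
\tfrac{1}{2}\gamma_j(u_j+h)\quad\text{and}\quad\tfrac{1}{2}\gamma_j(u_j-h).
$$
By the parallelogram law, this adds $\gamma_j\|\Lop(h)\|_2^2$ to $E$, so maximality gives $\Lop(h)=\mathbf{0}$. Moreover, $\hat f\pm\gamma_jh=\gamma_j(u_j\pm h)+\sum_{i\neq j}\gamma_iu_i\in\Gamma$. By \eqref{rigid}, $h=0$.
\end{proof}

Adding terms with zero coefficients turns Proposition \ref{prop:explicit} into the explicit representer theorem, Proposition 7 of \cite{WXY}. The linear independence now gives the sparse representer theorem at once.

\begin{theorem}\label{thm:main}
Suppose that $\y\in\R^n\setminus\{\mathbf{0}\}$, that $\hat\nu\in\mathcal{V}$ satisfies \eqref{dual}, and that (A1) holds. Then for any $\hat f\in\ext(\mathrm{S}(\y))$, there exist a positive integer $M\leq\mathrm{rank}(\mathbf{L}_{\hat\nu})$, distinct points $x_j'\in X'_{\hat\nu}$ and numbers $\hat\alpha_j\neq0$, $j\in\N_M$, such that
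\begin{equation}\label{rep}
\hat f=\sum_{j\in\N_M}\hat\alpha_jK(\cdot,x_j'),\qquad\sum_{j\in\N_M}|\hat\alpha_j|=\|\hat\nu\|_{\B_*}.
\end{equation}
If (A2) also holds, then $C=1$, and so $\sum_{j\in\N_M}|\hat\alpha_j|=\|\hat\nu\|_{\B_*}/C$.
\end{theorem}

\begin{proof}
Take $\gamma_j$ and $u_j$ from Proposition \ref{prop:explicit}. By (A1), $u_j=\sigma_jK(\cdot,x_j')$ with $\sigma_j\in\{-1,1\}$ and $x_j'\in X'_{\hat\nu}$. Setting $\hat\alpha_j:=\sigma_j\gamma_j$ gives \eqref{rep}. The vectors $\sigma_j\Lop(u_j)$ are linearly independent columns of $\mathbf{L}_{\hat\nu}$, so the points $x_j'$ are distinct and $M\leq\mathrm{rank}(\mathbf{L}_{\hat\nu})$. Under (A2), $C=\|K(\cdot,x_1')\|_\B=\|u_1\|_\B=1$.
\end{proof}

This proves Theorem 10 of \cite{WXY} in full, and we add two remarks. First, the representation did not require (A2). Nor did it require $X'_{\hat\nu}$ to be finite, provided that the rank is read as the dimension of the span of the columns.

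Second, if only Theorem \ref{thm:main} is wanted, the proof can be shortened further at the cost of the Krein--Milman theorem \cite{Megginson}. That theorem says that a compact convex set in a Hausdorff locally convex space is the closed convex hull of its extreme points. Under (A1) the set $\ext(F)$ is finite, so $F$ is its convex hull. By Lemma \ref{lem:solutions}, $\hat f=\sum_j\gamma_ju_j$ with $\gamma_j>0$ and $u_j\in\ext(F)$, and necessarily $\sum_j\gamma_j=r$. Take such a sum with the fewest terms. The independence argument above, with the references to $E$ deleted, shows that the $\Lop(u_j)$ are linearly independent. Neither the maximization nor the splitting is then needed.

\section{Sparse Representer Theorem for Regularization Problems}

In this section, we recover Theorem 12 of \cite{WXY}, again without (A2). The passage from interpolation to regularization is standard \cite{WX,WXY}, and we include it for completeness. Let $\y_0\in\R^n$ and $\lambda>0$. Let $\mathcal{Q}_{\y_0}:\R^n\to[0,\infty)$ and $\varphi:[0,\infty)\to[0,\infty)$ be lower semi-continuous, with $\varphi$ nondecreasing and $\varphi(t)\to\infty$ as $t\to\infty$. We denote by $\mathrm{R}(\y_0)$ the solution set of
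$$
\inf\{\mathcal{Q}_{\y_0}(\Lop(f))+\lambda\varphi(\|f\|_\B):f\in\B\}.
$$
The objective is weakly$^*$ lower semi-continuous and has bounded sublevel sets, so $\mathrm{R}(\y_0)\neq\emptyset$ by the Banach--Alaoglu theorem.

We first check that Theorem \ref{thm:main} applies to any nonzero data.

\begin{lemma}\label{lem:existence}
If $\z\in\R^n\setminus\{\mathbf{0}\}$, then $\mathrm{S}(\z)$ has an extreme point, and some $\hat\nu\in\mathcal{V}$ satisfies \eqref{dual} with $\y:=\z$.
\end{lemma}

\begin{proof}
The $\nu_j$ are linearly independent, so $\mathcal{M}_\z\neq\emptyset$. Let $\rho$ be the infimum of the norm on $\mathcal{M}_\z$. The sets $\{f\in\mathcal{M}_\z:\|f\|_\B\leq s\}$, $s>\rho$, are nested, nonempty, convex and weakly$^*$ compact. Their intersection $\mathrm{S}(\z)$ is therefore nonempty, convex and weakly$^*$ compact. By the Krein--Milman theorem it has an extreme point $f$, and $\rho=\|f\|_\B>0$.

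The convex set $\{\Lop(g):\|g\|_\B<\rho\}\subset\R^n$ does not contain $\z$. Hence there is a nonzero $\mathbf{c}\in\R^n$ with $\mathbf{c}^\top\Lop(g)\leq\mathbf{c}^\top\z$ whenever $\|g\|_\B<\rho$. Put $\hat\nu:=\sum_jc_j\nu_j\neq0$, and rescale $\mathbf{c}$ by a positive factor so that $\|\hat\nu\|_{\B_*}=\rho$. Taking the supremum over $g$ gives $\rho^2\leq\langle\hat\nu,f\rangle\leq\rho^2$. Thus $f/\rho\in\partial\|\cdot\|_{\B_*}(\hat\nu)$, which proves \eqref{dual}.
\end{proof}

\begin{theorem}\label{thm:reg}
Suppose that (A1) holds. In each of the following cases, $\hat f$ has the representation in Theorem \ref{thm:main} for some nonzero $\hat\nu\in\mathcal{V}$.
\begin{enumerate}
\item $\Lop(\mathrm{R}(\y_0))\neq\{\mathbf{0}\}$, and $\hat f$ is a suitably chosen element of $\mathrm{R}(\y_0)$.
\item $\mathcal{Q}_{\y_0}$ and $\varphi$ are convex, $\varphi$ is strictly increasing, and $\hat f$ is any nonzero extreme point of $\mathrm{R}(\y_0)$.
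\end{enumerate}
\end{theorem}

\begin{proof}
Let $g\in\mathrm{R}(\y_0)$ and $\z:=\Lop(g)$. An element of $\mathrm{S}(\z)$ has the same loss as $g$ and no larger norm, so $\mathrm{S}(\z)\subset\mathrm{R}(\y_0)$.

In the first case, choose $g$ with $\z\neq\mathbf{0}$ and, by Lemma \ref{lem:existence}, choose $\hat f\in\ext(\mathrm{S}(\z))$. In the second case, take $g:=\hat f$. Strict monotonicity of $\varphi$ forces $\hat f\in\mathrm{S}(\z)$, and $\z\neq\mathbf{0}$ because $\mathrm{S}(\mathbf{0})=\{0\}$. Being extreme in $\mathrm{R}(\y_0)$, the point $\hat f$ is extreme in the subset $\mathrm{S}(\z)$. In both cases, Lemma \ref{lem:existence} supplies $\hat\nu$, and Theorem \ref{thm:main} applies with $\y:=\z$.
\end{proof}

\section{Conclusion}

We have proved the explicit and the sparse representer theorems for the MNI problem by selecting one maximal decomposition of an extreme solution. The terms of this decomposition are extreme points and their measurements are linearly independent, which accounts for both the kernel representation and the rank bound. Assumption (A1) alone suffices, for the MNI problem as well as for the regularization problem.

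\end{document}
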